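\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{nntheo}{Theorem}

\title{Non-critical extensions of germs along the three-sphere:\\ rigidity and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compact manifolds over which the germ of a function along $\Sp^3$ extends without critical points. Every closed simply connected smooth $4$-manifold, with a ball removed, is the only such manifold for a suitable polynomial germ. Consequently, the smooth four-dimensional Poincar\'e conjecture is equivalent to a statement about non-critical extensions.

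We also show that a germ can impose any finitely presented fundamental group, and that no algorithm decides whether a germ extends to the standard $4$-ball without critical points.
\end{abstract}

\section{Introduction}

This article is about two questions.

A function is given near the boundary $\Sp^n$ of a compact manifold $W$. If it extends to $W$ without critical points, what does this say about $W$? If $W$ is the ball, can one tell whether such an extension exists?

The second question has combinatorial answers for $n=1$ and $n=2$, due to Blank and Laudenbach \cite{BL} and to Curley \cite{Cur}. It is the first case of Arnol'd's problem on the least number of critical points of an extension \cite[Problem 1981-8]{A}. In higher dimensions, Barannikov \cite{Bar} and Pushkar' \cite{P2} obtained obstructions from Morse complexes over a field; see \cite{Iw} for recent obstructions of another kind. Seigneur \cite{Sei} gave a necessary condition over $\ZZ$. He showed that it is sufficient for some germs when $n\geq 6$, but not in general.

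Arnol'd also asked the first question, in the following form. Suppose that a ball $B$ in a closed manifold $X$ contains all the critical points of a function $h$. Can $X$ be reconstructed from $h|_B$? Pushkar' \cite{P1} showed that in general only the Euler characteristic can be recovered.

We consider $n=3$. A \emph{filling} of a germ is a compact manifold bounded by $\Sp^3$ over which the germ extends without critical points. We write $X^\circ$ for a closed manifold $X$ minus an open ball. The main theorem says that, for a good choice of $h$ and $B$, everything can be recovered, including the smooth structure.

\begin{nntheo}[Theorem \ref{rigid}, Section \ref{secrigid}]
Let $X$ be a closed simply connected smooth $4$-manifold. There is a polynomial Morse germ along $\Sp^3$ which admits $X^\circ$ as a filling, and all of whose fillings are diffeomorphic to $X^\circ$.
\end{nntheo}

Thus the extension problem for germs along $\Sp^3$ separates any two simply connected $4$-manifolds which are homeomorphic but not diffeomorphic. Moreover, the smooth Poincar\'e conjecture in dimension four holds if and only if every germ with a contractible filling extends non-critically to $\DD^4$ (Corollary \ref{spc}).

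We do not know whether simple connectivity is needed in this theorem. We do prove that a germ can impose any fundamental group.

\begin{nntheo}[Special case of Theorem \ref{groups}, Section \ref{secgroups}]
For every finitely presented group $G$, there is a polynomial Morse germ along $\Sp^3$ which has a filling, and all of whose fillings have fundamental group $G$.
\end{nntheo}

A version with integer parameters shows that the second question has no effective answer in the first dimension not covered by \cite{BL} and \cite{Cur}.

\begin{nntheo}[Theorem \ref{undec}, Section \ref{secundec}]
No algorithm decides whether a polynomial Morse germ along $\Sp^3$ extends to the standard ball $\DD^4$ without critical points. This remains true for germs which are known to have an acyclic filling.
\end{nntheo}

In particular, the least number of critical points in Arnol'd's problem is not computable for the $4$-ball.

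The recent preprint \cite{U} shows that triviality of balanced presentations is undecidable, and deduces that $\Sp^4$ cannot be recognized up to homeomorphism. Its presentations of the trivial group are not known to be Andrews--Curtis trivial, whereas we need the standard smooth ball. We do not use that result.

The article is organized as follows.

In \textbf{Section 2}, we pass from germs to balls containing all the critical points of a function, and we prove an engulfing lemma.

In \textbf{Section 3}, we show that finitely many knot exteriors, placed in different level sets, force the isotopy type of a Kirby diagram, and that they all fit in a ball. This proves the main theorem.

In \textbf{Section 4}, we prescribe the fundamental groups of the fillings.

In \textbf{Section 5}, we encode Hilbert's tenth problem in the extension problem.

The tools are handle theory, the knot complement theorem and doubly slice knots. The last two sections also use doubles of handlebodies, as in Markov's work \cite{Mar}, and balanced presentations modelled on those of Bridson \cite{Br} and Lishak \cite{Li}.

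\section{Preliminaries}

\subsection{Notation and classical results}

\begin{itemize}
\item Manifolds and maps are smooth, and corners are rounded when needed. A \emph{ball} in a $4$-manifold is an embedded copy of $\DD^4$.
\item If a function $h$ is given on $Z$, we set $Z_{<\lambda}=\{h<\lambda\}$.
\item A \emph{graph} in a manifold is a finite union of points and of embedded arcs or loops, its \emph{edges}, which meet only at their ends.
\item $\Fr(S)$ is the free group on $S$. A presentation is \emph{balanced} if it has as many relators as generators. It is \emph{AC-trivial} if its relators can be turned into its generators by Andrews--Curtis moves: inverting a relator, conjugating it, or multiplying it by another one.
\end{itemize}

Besides Alexander's theorem, Dehn's lemma and the loop theorem, we use the following results.

\begin{itemize}
\item \textbf{Disc theorem} \cite{Pal}. Two embeddings of $\DD^4$ in a connected $4$-manifold are ambient isotopic, after composing one of them with a reflection if necessary.
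\item \textbf{Cerf} \cite{Cerf}, \textbf{Laudenbach--Po\'enaru} \cite{LP}. For $k\geq0$, every diffeomorphism of the boundary of $\natural_k(\Sp^1\times\DD^3)$ extends over this manifold. For $k=0$ the manifold is $\DD^4$.
\item \textbf{Gordon--Luecke} \cite{GL}. The only Dehn filling of the exterior of a non-trivial knot which gives $\Sp^3$ is the meridional one.
\item \textbf{Zeeman} \cite{Ze}, see also \cite{Su}. The square knot is the transverse intersection of the equator of $\Sp^4$ with an unknotted $2$-sphere.
\item \textbf{Andrews--Curtis} \cite{AC}. A $5$-manifold made of one $0$-handle and of handles of indices $1$ and $2$, whose associated presentation is AC-trivial, is diffeomorphic to $\DD^5$.
\end{itemize}

\subsection{Germs, fillings and closures}

A \emph{Morse germ} is the germ along $\Sp^3\times\{0\}$ of a function without critical points on $\Sp^3\times[0,\varepsilon)$, whose restriction to the sphere is a Morse function with distinct critical values. We identify $\Sp^3\times[0,\varepsilon)$ radially with a collar in the unit ball $\DD^4$. The germ is \emph{polynomial} if it is represented by an element of $\mathbb{Q}[x_1,\dots,x_4]$.

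\begin{definition}[Filling]
A \emph{filling} of a Morse germ $\tilde f$ is a compact $4$-manifold $W$, with a collar $\Sp^3\times[0,\varepsilon)$ of its boundary, such that $\tilde f$ extends to $W$ without critical points. We denote by $\widehat W$ the closed manifold obtained by gluing a ball to $W$.
\end{definition}

Let $h$ be a Morse function on a $4$-manifold $Z$ without boundary. Let $B\subset Z$ be a ball whose interior contains all the critical points of $h$.

\begin{definition}[Closure]
A \emph{closure} of $(B,h)$ is a closed $4$-manifold $X'$ containing a copy of $B$, with a function $h'$ which equals $h$ on $B$ and has no critical point outside $B$.
\end{definition}

A closure is connected, since each of its components contains a critical point.

\begin{lemma}\label{germ}
Given $(Z,h,B)$, there is a polynomial Morse germ $\tilde f$ with the following properties.
\begin{enumerate}
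\item If $W$ is a filling of $\tilde f$, then $\widehat W$ is a closure of $(B,h)$.
\item Suppose that $Z$ is open in a closed manifold $X$, and that $h$ extends to $X$ without new critical points. Then $X^\circ$ is a filling of $\tilde f$. If $X\cong\Sp^4$, then $\tilde f$ extends non-critically to $\DD^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Sp^4=\RR^4\cup\{\infty\}$, let $\Omega_r$ be the ball $\{|x|\geq r\}\cup\{\infty\}$. Choose an embedding $\iota:\Omega_{1/3}\to Z$ with $\iota(\Omega_3)=B$. Choose a function $\chi$ supported in the shell $\frac12<|x|<2$ and equal to $1$ near $\Sp^3$. If a rational polynomial $P$ is sufficiently $C^1$-close to $h\circ\iota$ on the shell, then
\[h\circ\iota+\chi\,(P-h\circ\iota)\]
has no critical point there. After adding a small generic linear form, $P|_{\Sp^3}$ is Morse with distinct critical values. Let $h_1$ be the function $h$ modified in this way, and let $\tilde f$ be the germ of $P$.

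For the first item, glue $(\Omega_1,h_1\circ\iota)$ to $W$. For the second, restrict $h_1$ to $X\setminus\iota(\Int\Omega_1)$. If $X\cong\Sp^4$, the disc theorem extends $\iota$ to a diffeomorphism $\Sp^4\to X$, and $h_1\circ\iota$ is then a non-critical extension on the unit ball.
\end{proof}

\subsection{Engulfing an edge}

\begin{lemma}\label{edge}
Let $O$ be open in a $4$-manifold $Z$, let $B\subset Z$ be a ball, and let $\Gamma\subset\Int B$ be a graph. Let $e\subset O$ be an edge which meets $\Gamma$ only at its ends. Suppose that $e$ is homotopic in $O$, with fixed ends, to a path $w$ in $O\cap\Int B$.

Then there is a diffeomorphism $g$ of $Z$, with compact support in $O\setminus\Gamma$, such that $e$ lies in $O\cap\Int g(B)$ and is homotopic to $g(w)$ in this set.
\end{lemma}

\begin{proof}
Homotope $w$ in $O\cap\Int B$ to an edge $e'$ which coincides with $e$ near its ends and meets $\Gamma$ only at its ends. Take a homotopy from $e'$ to $e$ in $O$ which is stationary near the ends. In dimension four, a generic such homotopy is an isotopy, and its moving part misses $\Gamma$. Isotopy extension gives $g$ with $g(e')=e$.
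\end{proof}

\begin{corollary}\label{graph}
In a connected $4$-manifold, a graph whose cycles are all null-homotopic lies in the interior of a ball.
\end{corollary}

\begin{proof}
A spanning forest has a neighborhood made of disjoint balls, which we join by tubes. Add the other edges one at a time by Lemma \ref{edge}, with $O=Z$.
\end{proof}

\section{Germs with a unique filling}\label{secrigid}

Consider a Kirby diagram of $X$, drawn in a level set $\Sp^3$ just above the minimum. It is not difficult to find a ball containing a neighborhood $N$ of the diagram, together with the handles attached to it. In another closure of this ball, however, $N$ may be embedded in $\Sp^3$ in a different way. We first find constraints which forbid this, and then show that they can be included in the ball.

\subsection{Detecting an embedding with knot exteriors}

Let $T\subset\Sp^3$ be a handlebody, and let $N$ be the closure of its complement. A \emph{disc system} $\cD$ is a finite non-empty family of disjoint, properly embedded discs in $T$. We denote the union of their boundaries by $\partial\cD$.

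Fix an arc $\kappa\subset\DD^2\times[-1,1]$ which agrees with $\{0\}\times[-1,1]$ near its ends and is tied in a square knot. Let $E$ be the complement of an open tubular neighborhood of $\kappa$. It is the exterior of the square knot, and $\partial\DD^2\times\{0\}$ is a meridian.

Given $\cD$, choose disjoint bicollars $D\times[-1,1]\subset T$ of its discs. Let $E_D$ be the copy of $E$ in $D\times[-1,1]$, and set
\[N_{\cD}=N\cup\bigcup_{D\in\cD}E_D .\]

\begin{proposition}\label{detect}
There is a finite family $\cF$ of disc systems with the following property. If an embedding $j:N\to\Sp^3$ extends to an embedding of $N_\cD$ for each $\cD\in\cF$, then $j$ extends to a diffeomorphism of $\Sp^3$.
\end{proposition}

No compatibility between the various extensions is assumed.

We say that $j$ \emph{unlinks} $\cD$ if, for some $D\in\cD$, the curve obtained by pushing $j(\partial D)$ slightly off $j(N)$ bounds an embedded disc in $\Sp^3\setminus j(\partial\cD)$. This disc may meet $j(N)$. The property depends only on $j$ near $\partial\cD$, and it is invariant under isotopies of $\cD$. The proposition follows from the next two lemmas. The first one is a standard argument; compare \cite[Section 2]{Bud}.

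\begin{lemma}
If $j$ extends to an embedding of $N_\cD$, then $j$ unlinks $\cD$.
\end{lemma}

\begin{proof}
Identify $N_\cD$ with its image. The union of the tori $\partial E_D$ has a compressing disc $\Delta$, whose interior misses all of them. Otherwise, by the loop theorem and van Kampen's theorem, these tori would be $\pi_1$-injective in $\Sp^3$. The exterior of a non-trivial knot has incompressible boundary, so the interior of $\Delta$ lies outside all the $E_D$.

Let $D$ be such that $\partial\Delta\subset\partial E_D$. The union of $E_D$ and a thickening of $\Delta$ is bounded by a sphere, so its complement is a ball. Hence the Dehn filling of $E_D$ along $\partial\Delta$ is $\Sp^3$. By Gordon--Luecke, $\partial\Delta$ is a meridian.

By an isotopy near $\partial E_D$, move $\partial\Delta$ off the annulus $E_D\cap N$. An annulus in a collar of $\partial E_D$ in $E_D$ joins $\partial\Delta$ to the push-off of $\partial D$. Its union with $\Delta$ is a disc disjoint from $\partial\cD$.
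\end{proof}

\begin{lemma}
There is a finite family $\cF$ of disc systems such that every embedding $j:N\to\Sp^3$ which unlinks each member of $\cF$ extends to a diffeomorphism of $\Sp^3$.
\end{lemma}

\begin{proof}
We use induction on the genus of $T$. If $T$ is a ball, the closed complement of $j(N)$ is a ball by Alexander's theorem. Diffeomorphisms of $\Sp^2$ extend to $\DD^3$, so $\cF=\emptyset$ works.

If the genus is positive, choose a system $\cD_0$ of non-separating discs whose boundaries cut $\partial T$ into pairs of pants, or into one annulus in genus one. In genus at least two, one can take the discs dual to the edges of a trivalent spine without separating edges.

For $D\in\cD_0$, let $T^D$ be $T$ cut along $D$. Its closed complement $N^D$ is $N$ with a $2$-handle attached along $\partial D$. Since $T^D$ is a handlebody of smaller genus, the induction gives a family $\cF^D$ for it. After an isotopy, the systems of $\cF^D$ miss the two copies of $D$ in $\partial T^D$, so they are also disc systems of $T$. Set
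\[\cF=\{\cD_0\}\cup\bigcup_{D\in\cD_0}\cF^D .\]

Let $j$ unlink each member of $\cF$, and let $T'$ be the closed complement of $j(N)$. We claim that $j(\partial D)$ bounds a disc in $T'$ for some $D\in\cD_0$.

Take a disc $\Delta$ which shows that $j$ unlinks $\cD_0$. Choose it transverse to $\partial T'$, with the least number of intersection circles. If there is no circle, then $\Delta\subset T'$ and the claim follows from Dehn's lemma. Otherwise, the circles lie in $\partial T'\setminus j(\partial\cD_0)$. None of them bounds a disc in this surface, since surgery along an innermost such disc would reduce their number. Each of them is therefore parallel to a component of $j(\partial\cD_0)$.

A circle which is innermost in $\Delta$ now shows that some $j(\partial D)$ bounds a disc in $j(N)$ or in $T'$. As $D$ is non-separating, a closed curve in $\Int T$ meets it exactly once. This curve has linking number $\pm1$ with $\partial D$, so $\partial D$ is not null-homologous in $N$. The disc lies in $T'$, which proves the claim.

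Thickening this disc extends $j$ to an embedding of $N^D$. The extension still unlinks each member of $\cF^D$, because this property involves only a neighborhood of the boundary curves. By induction, it extends to a diffeomorphism of $\Sp^3$.
\end{proof}

\subsection{Moving the knot exteriors in dimension four}

The next lemma is the reason for choosing the square knot.

\begin{lemma}\label{slice}
Let $Q=[-1,1]^2$. There is a diffeomorphism of $\DD^2\times Q$, equal to the identity near the boundary, which sends $E\times\{0\}$ into $(\DD^2\setminus\{0\})\times Q$.
\end{lemma}

\begin{proof}
Let $S\subset\Sp^4$ be an unknotted sphere which meets the equator transversely in the square knot. Take a point of the knot as the point at infinity of $\RR^2\times\RR^2$, the equator being $\RR^2\times\RR\times\{0\}$. We may assume that $S$ coincides near infinity with the standard sphere $S_0=(\{0\}\times\RR^2)\cup\{\infty\}$.

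Some diffeomorphism $g$ of $\Sp^4$ takes $S$ to $S_0$. By the disc theorem for pairs, the germ of $g$ at infinity extends to a diffeomorphism of the pair $(\Sp^4,S_0)$. Composing with its inverse, we may assume that $g$ is the identity near infinity. After rescaling, $g$ is supported in the interior of $\DD^2\times Q$.

The sphere $S$ meets $\DD^2\times[-1,1]\times\{0\}$ in an arc tied in a square knot, which we may take to be $\kappa$. Then $E\times\{0\}$ misses $S$, so its image misses $S_0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{rigid}
Let $X$ be a closed simply connected smooth $4$-manifold. There are a Morse function $h$ on $X$ and a ball $B$ containing its critical points such that every closure of $(B,h)$ is diffeomorphic to $X$.

Consequently, there is a polynomial Morse germ along $\Sp^3$ whose only filling, up to diffeomorphism, is $X^\circ$.
\end{theorem}

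\begin{proof}
The second assertion follows from the first, by Lemma \ref{germ} and the disc theorem. We prove the first in three steps.

\medskip\noindent\textbf{The function.}
Take a handle decomposition of $X$, ordered by index, with one $0$-handle and one $4$-handle. In the boundary $\Sp^3$ of the $0$-handle, shrink the feet of the $1$-handles to points. These points and the attaching curves of the $2$-handles form a graph. Choose a triangulation of $\Sp^3$ containing it as a subcomplex, and let $N$ be a regular neighborhood of the $1$-skeleton. Both $N$ and its closed complement $T$ are handlebodies. We may assume that the attaching regions meet $\Sp^3$ only in $\Int N$.

Let $A$ be obtained from $N\times[0,1]$ by attaching the handles of indices $1$ and $2$ on the side $N\times\{1\}$. Give it the corresponding Morse function $h:A\to[0,2]$. Its critical values lie in $(1,2)$, and it is the projection on $N\times[0,1]$ and near the lateral boundary $\partial N\times[0,2]$. Extend $h$ to $X$ so that
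\[h^{-1}([0,2])=A\cup\bigl(T\times[0,2]\bigr),\]
with $h$ the projection on the second piece. Below level $0$ there is only the minimum. Above level $2$ there are only the critical points of indices $3$ and $4$.

\medskip\noindent\textbf{The ball.}
The manifold $N\times[0,1]$ has a $0$-handle for each vertex of the triangulation and a $1$-handle for each edge. Each $2$-handle of $A$ runs exactly once over an edge which no other $2$-handle uses, so it cancels the corresponding $1$-handle. Thus $A$ is a regular neighborhood of a graph, and an ambient isotopy shrinks it into any neighborhood of that graph. As $X$ is simply connected, Corollary \ref{graph} gives a ball $B_0$ with $A\subset\Int B_0$.

Let $\cD_1,\dots,\cD_r$ be the systems of Proposition \ref{detect}. Choose $0<s_1<\dots<s_r<1$, and set
\[C=A\cup\bigcup_{i=1}^r\bigl(N_{\cD_i}\times\{s_i\}\bigr).\]
For small $\eta$, the boxes $D\times[-1,1]\times[s_i-\eta,s_i+\eta]$, for $1\leq i\leq r$ and $D\in\cD_i$, are pairwise disjoint. Identify each of them with $\DD^2\times Q$. It meets $A$ exactly in $\partial\DD^2\times Q$.

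Apply Lemma \ref{slice} in each box. The knot exterior becomes a compact subset of $(\DD^2\setminus\{0\})\times Q$. Now push it radially in $\DD^2$, using a vector field which vanishes near $\partial\DD^2$ and is cut off over a slightly larger square. This brings it into any given neighborhood of $\partial\DD^2\times Q$, and hence into $\Int B_0$.

Altogether we get a diffeomorphism $\Psi$ of $X$ which fixes $A$ and satisfies $\Psi(C)\subset\Int B_0$. Enlarge $\Psi^{-1}(B_0)$ along arcs so that it contains the remaining critical points. This is the ball $B$, and $C\subset\Int B$.

\medskip\noindent\textbf{The closures.}
Let $(X',h')$ be a closure of $(B,h)$. The set $\{h'\leq0\}$ contains a single critical point, so it is a ball and $h'^{-1}(0)\cong\Sp^3$. Write $h'^{-1}(0)=N\cup T'$, where $T'$ is the closed complement of $N$.

The closure of $h'^{-1}([0,2])\setminus A$ is compact. The function $h'$ has no critical point on it, and it is the projection on the lateral boundary $\partial N\times[0,2]$. Extend the vertical vector field of this boundary to a field along which $h'$ has derivative one. Its flow gives
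\[h'^{-1}([0,2])=A\cup\bigl(T'\times[0,2]\bigr).\]
In particular, the level $s_i$ of $h'$ is $(N\cup T')\times\{s_i\}$. This level contains $N_{\cD_i}\times\{s_i\}$, because $C\subset B$. Hence the inclusion $N\to N\cup T'\cong\Sp^3$ extends to an embedding of each $N_{\cD_i}$.

By Proposition \ref{detect}, the identity of $N$ extends to a diffeomorphism $N\cup T\to N\cup T'$. So the identity of $A$ extends to a diffeomorphism
\[h^{-1}([0,2])\longrightarrow h'^{-1}([0,2]).\]
It extends below level $0$ by Cerf's theorem. Turned upside down, the parts above level $2$ consist of one $0$-handle and the same number of $1$-handles. They are orientable since their boundaries are. The diffeomorphism extends over them by Laudenbach--Po\'enaru. Thus $X'\cong X$.
\end{proof}

By Cerf's theorem, $X^\circ$ determines $X$. So if $X_1$ is not diffeomorphic to $X$, the germ has no non-critical extension to $X_1^\circ$, whatever the identification of the boundary.

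\begin{corollary}\label{spc}
The following statements are equivalent:
\begin{itemize}
\item every smooth homotopy $4$-sphere is diffeomorphic to $\Sp^4$;
\item every Morse germ along $\Sp^3$ which has a contractible filling extends non-critically to $\DD^4$.
\end{itemize}
\end{corollary}

\begin{proof}
If $W$ is a contractible filling, then $\widehat W$ is a homotopy sphere. If it is standard, the disc theorem identifies $W$ with $\DD^4$, compatibly with the collars near the boundary.

Conversely, let $X$ be a homotopy sphere. The germ of Theorem \ref{rigid} has the contractible filling $X^\circ$. If it extends to $\DD^4$, then $X^\circ\cong\DD^4$, and $X\cong\Sp^4$ by Cerf's theorem.
\end{proof}

\section{Fundamental groups of fillings}\label{secgroups}

\subsection{Presentations with unknown exponents}

\begin{definition}
A \emph{presentation with exponents} $\cP$ consists of generators $t_1,\dots,t_k$, with $k\geq1$, and of words $R_1,\dots,R_m$ in the $t_j^{\pm1}$ and in further letters $\delta_1,\dots,\delta_d$. Each $\delta_l$ occurs exactly once in the whole list.

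For $z\in\ZZ^d$, substituting $t_1^{z_l}$ for $\delta_l$ gives a presentation $\cP(z)$ of a group $G(z)$.
\end{definition}

\begin{theorem}\label{groups}
From $\cP$ one can compute a polynomial Morse germ $\tilde f$ along $\Sp^3$ such that:
\begin{enumerate}
\item the fundamental groups of the fillings of $\tilde f$ are exactly the groups $G(z)$, $z\in\ZZ^d$;
\item if some $\cP(z)$ is AC-trivial, then $\tilde f$ extends non-critically to $\DD^4$;
\item if $m=k$ and some $G(z)$ is perfect, then $\tilde f$ has an acyclic filling.
\end{enumerate}
\end{theorem}

The case $d=0$ is the second theorem of the introduction.

The difficulty is that a ball contains no essential loop, so it cannot contain the presentation complex. We shall represent each occurrence of a generator by a separate arc. Auxiliary loops at the ends of this arc will force its homotopy class.

Number the occurrences of the letters $t_j^{\pm1}$ in $R_1,\dots,R_m$ by $i=1,\dots,n$. Let $t_{j(i)}$ be the generator involved in the $i$-th occurrence. Let $\cP^+$ be obtained from $\cP$ by adding generators $a_i,b_i$ and relators
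\[\rho_i=a_i^{-1}\,t_{j(i)}\,b_i^2\,t_{j(i)}^{-1}\qquad\text{and}\qquad b_i\qquad(1\leq i\leq n).\]
Then $\cP^+(z)$ also presents $G(z)$. It is balanced, or AC-trivial, whenever $\cP(z)$ is.

\subsection{A family of manifolds with a common open subset}

Let $H$ be an orientable $4$-dimensional handlebody with one $0$-handle and with $1$-handles
\[a_1,\ b_1,\ a_2,\ b_2,\ \dots,\ a_n,\ b_n,\ t_1 .\]
Give it a Morse function $h:H\to[0,2]$ with its minimum at level $0$ and with $h^{-1}(2)=\partial H=:Y$. The critical points of index $1$ have strictly increasing values in $(1,2)$, in the order above.

Choose disjoint solid tori $U_1,\dots,U_d\subset Y$ whose cores represent $t_1$. In each $U_l$ choose a properly embedded arc $c_l(0)$. For each integer $q$, choose an arc $c_l(q)\subset U_l$ which agrees with it near its ends and makes $q$ more turns around $U_l$. Let $Y_z$ be the union of $Y\setminus\bigcup\Int U_l$ and of tubular neighborhoods of the arcs $c_l(z_l)$. We identify all the $Y_z$ with one manifold $Y_*$, by diffeomorphisms equal to the identity outside the $U_l$.

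The $d$ tubes of $Y_*$ give new free generators, which we name $\delta_l$. Precisely, $\delta_l$ runs along the $l$-th tube and returns along $c_l(0)$, pushed into $H$. It is joined to the base point by a path for which the core of $U_l$ represents $t_1$.

Build an orientable cobordism $\Theta$ on $Y_*\times[2,3]$, with a Morse function $h:\Theta\to[2,8]$ which is the projection near the lateral boundary. We attach:
\begin{itemize}
\item $1$-handles $t_2,\dots,t_k$, at distinct levels in $(3,4)$;
\item $2$-handles along disjoint circles representing the words $\rho_i$ at level $5$, the words $b_i$ at level $6$, and the words $R_r$ at level $7$.
\end{itemize}
Such circles exist because $\pi_1(Y\setminus\bigcup U_l)\to\pi_1(H)$ is onto. The framings are arbitrary. Set
\[V(z)=H\cup\Theta\cup\bigl(\overline{Y\setminus Y_z}\times[2,8]\bigr).\]
In $V(z)$ we have $\delta_l=t_1^{z_l}$, so $V(z)$ is a handlebody with presentation $\cP^+(z)$. Let
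\[X(z)=\partial\bigl(V(z)\times[0,1]\bigr)\]
be its double. Its fundamental group is $G(z)$. Extend $h$ by $16-h$ on the mirror copy of $V(z)$.

Remove from $X(z)$ the closed set
\[\Bigl(\bigcup_l U_l\times\{2\}\Bigr)\cup\bigl(\overline{Y\setminus Y_z}\times[2,8]\bigr)\]
and its mirror image. What remains is a connected open set $Z$ containing all the critical points. By construction, \emph{the pair $(Z,h)$ does not depend on $z$}. We need two properties of its sublevel sets.
\begin{itemize}
\item For $0<\lambda\leq8$, van Kampen's theorem presents $\pi_1(Z_{<\lambda})$ as follows. The generators are the $1$-handles below $\lambda$, together with the $\delta_l$ if $\lambda>2$. The relators are the $2$-handles below $\lambda$.
\item Let $p$ be a mirror critical point of index $2$. Its attaching circle is null-homotopic in $Z_{<h(p)}$, since it bounds the cocore of the corresponding handle of $\Theta$.
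\end{itemize}

\subsection{The ball}

We describe a graph $\Gamma\subset Z$, embedded by general position. Its vertices, other than critical points, lie in the open ball $Z_{<1}$. They are distinct unless stated otherwise. Using $Z_{<1}$ as a base point, an edge between such vertices defines an element of the fundamental group.

A \emph{core} of a $1$-handle is an edge which represents its generator, passes once through its critical point in the descending direction, and is otherwise strictly below this point. The graph contains the following edges.
\begin{itemize}
\item For each $j$, an arc $\tau_j$ which is a core of $t_j$.
\item For each $i$, a loop $\alpha_i$ at the origin of $\tau_{j(i)}$ and a loop $\beta_i$ at its end. They are cores of $a_i$ and $b_i$.
\item For each word $R_r$, a polygon. Its first side $e_r$ lies in $Z_{<1}$, and the other sides spell $R_r$. The $i$-th occurrence gives a side $\gamma_i\subset Z_{<4}$ representing $t_{j(i)}$, traversed backwards if the letter is an inverse. The letter $\delta_l$ gives a side in $Z_{<3}$ representing $\delta_l$.
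\item For each $i$, a loop $\alpha'_i$ at the origin of $\gamma_i$ and a loop $\beta'_i$ at its end, representing $a_i$ and $b_i$. The loop $\alpha'_i$ lies below the critical value of $b_i$. The loop $\beta'_i$ lies below the next critical value.
\item For each mirror point $p$ of index $2$, a loop $e_p\subset Z_{<1}$.
\end{itemize}
Add the critical points of indices $0$, $3$ and $4$ as isolated vertices.

The attaching circle of each critical point $p$ of index $2$ is freely homotopic in $Z_{<h(p)}$ to a loop $w_p$ of this graph. According to the level of $p$, this loop is $\alpha_i^{-1}\tau_{j(i)}\beta_i^2\tau_{j(i)}^{-1}$, or $\beta'_i$, or a polygon, or $e_p$. Complete $\Gamma$ with an edge from the base vertex of $w_p$ to $p$, which stays below $p$ until it arrives along the descending disc.

Let $\sigma_p$ be the loop which follows this edge almost to $p$, goes around a small circle in the descending disc, and comes back. For any neighborhood $U$ of $\Gamma$, its class in $U\cap Z_{<h(p)}$ is independent of the radius, provided the radius is small. We choose the edge and the orientation of the circle so that $\sigma_p\simeq w_p$ in $Z_{<h(p)}$, as based loops.

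Each relation in the following table then holds in $Z_{<\lambda}$, for the indicated $\lambda$.
\[
\begin{array}{c|l|c|c}
 & \text{relation} & \lambda & \text{new edge}\\ \hline
(1) & \sigma_p\simeq e_p & h(p)\in\{11,10,9\} & e_p\\
(2) & \sigma_p\simeq\text{the polygon of }R_r & 7 & e_r\\
(3) & \beta_i\simeq 1 & 7 & \beta_i\\
(4) & \sigma_p\simeq\beta'_i & 6 & \beta'_i\\
(5) & \alpha'_i\simeq\gamma_i(\beta'_i)^2\gamma_i^{-1} & 6 & \alpha'_i\\
(6) & \sigma_p\simeq\alpha_i^{-1}\tau_{j(i)}\beta_i^2\tau_{j(i)}^{-1} & 5 & \alpha_i
\end{array}
\]

\begin{proposition}\label{ball}
There is a ball $B\subset Z$, with $\Gamma\subset\Int B$, such that each relation of the table holds in $Z_{<\lambda}\cap\Int B$.
\end{proposition}

\begin{proof}
List the relations in the order of the table, so that $\lambda$ never increases. The new edge of a relation occurs exactly once in it, and does not occur in any earlier relation. Deleting all the new edges from $\Gamma$ leaves a forest. By Corollary \ref{graph}, we can start with a ball containing this forest in its interior.

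Treat the relations one at a time. Write the current one as $e\simeq w$, where $e$ is its new edge. The path $w$ lies in the interior of the current ball. Apply Lemma \ref{edge} with $O=Z_{<\lambda}$ and with the part of $\Gamma$ already engulfed, and replace the ball by its image under $g$.

The diffeomorphism $g$ is the identity near that part of $\Gamma$. So it fixes the earlier edges, and the loops $\sigma_p$ of small enough radius. Hence the current relation holds in the new ball, below $\lambda$. Moreover, $g$ preserves $Z_{<\lambda'}$ for all $\lambda'\geq\lambda$. It therefore carries the homotopies found earlier to homotopies of the required kind.
\end{proof}

\subsection{The fundamental group of a closure}

\begin{proposition}\label{sound}
For every closure $(X',h')$ of $(B,h)$, there is $z\in\ZZ^d$ with $\pi_1(X')\cong G(z)$.
\end{proposition}

\begin{proof}
The set $X'_{<1}$ is an open ball, which we use as a base point. Write $\pi(\lambda)=\pi_1(X'_{<\lambda})$. The graph $\Gamma$ lies in $X'$, and each relation of the table holds in $\pi(\lambda)$. In this proof, $a_i$, $b_i$ and $t_j$ denote the classes of the cores $\alpha_i$, $\beta_i$ and $\tau_j$.

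There is only one minimum, so sublevel sets are connected. Passing a critical point of index $1$ adds its core as a free generator. Passing a critical point $p$ of index $2$ adds the relator $\sigma_p$. In particular,
\[\alpha'_i\in\langle a_1,b_1,\dots,b_{i-1},a_i\rangle,\qquad \beta'_i\in\langle a_1,b_1,\dots,a_i,b_i\rangle .\]
By (6), we have $\pi(6)=\Fr(b_1,\dots,b_n,t_1,\dots,t_k)$, with $a_i=t_{j(i)}b_i^2t_{j(i)}^{-1}$.

Let $u\mapsto\bar u$ be the projection of $\pi(6)$ onto $\Phi=\Fr(t_1,\dots,t_k)$, and let $K$ be its kernel. The abelianization of $K$ is the free $\ZZ[\Phi]$-module on the $b_i$. Let $\theta_i:K\to\ZZ[\Phi]$ be the $i$-th coordinate. It satisfies
\[\theta_i(uvu^{-1})=\bar u\,\theta_i(v),\qquad\theta_i(b_i)=1,\qquad\theta_i(a_i)=2t_{j(i)},\]
and it vanishes on $a_{i'}$ and $b_{i'}$ for $i'\neq i$. So there are integers $p_i,q_i,r_i$ with
\[\theta_i(\alpha'_i)=2p_i\,t_{j(i)},\qquad\theta_i(\beta'_i)=2q_i\,t_{j(i)}+r_i .\]

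By (4), the group $\pi(7)$ is the quotient of $\pi(6)$ by the $\beta'_i$. By (3), all the $b_i$ die in it. Hence, in the abelianization of $\pi(6)$, the $\beta'_i$ span the subgroup $\ZZ^n$ generated by the $b_i$. Their matrix is triangular, with diagonal entries $2q_i+r_i$. These entries must be $\pm1$, so \emph{each $r_i$ is odd}.

Now apply $\theta_i$ to (5) and divide by two:
\[p_i\,t_{j(i)}=\bar\gamma_i\,(2q_i\,t_{j(i)}+r_i).\]
Modulo $2$, the right-hand side is the group element $\bar\gamma_i$. Therefore $\bar\gamma_i=t_{j(i)}$.

The $\beta'_i$ lie in $K$ and the $b_i$ die in $\pi(7)$, so $\pi(7)=\Phi$. The side labelled $\delta_l$ lies in $X'_{<3}$. It is thus a word in the $a_i$, the $b_i$ and $t_1$, and it becomes a power $t_1^{z_l}$ in $\Phi$. The edges $e_r$ and $e_p$ are trivial, as they lie in $X'_{<1}$.

By (2), the critical points at level $7$ add exactly the relators of $\cP(z)$. By (1), the remaining points of index $2$ add trivial relators. Points of indices $3$ and $4$ do not change the fundamental group.
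\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $\tilde f$ be the germ which Lemma \ref{germ} associates with $(Z,h,B)$. Every $X(z)^\circ$ is a filling. Conversely, Proposition \ref{sound} applies to $\widehat W$ for every filling $W$. This gives the first item.

If $\cP(z)$ is AC-trivial, then $V(z)\times[0,1]\cong\DD^5$ by Andrews--Curtis. So $X(z)\cong\Sp^4$, and Lemma \ref{germ} gives the second item. If $\cP(z)$ is balanced and $G(z)$ is perfect, then $V(z)$ is acyclic and $X(z)$ is a homology sphere. This gives the third item.

It remains to compute the germ. The objects $X(0)$, $h$, $Z$ and $\Gamma$ are assembled from standard pieces, following a recipe read off from the words. We can therefore present $X(0)$ in a Euclidean space, with a tubular retraction, so that all the maps involved and their derivatives can be evaluated to any precision.

The embedding $\iota$ of Lemma \ref{germ} is then found by exhaustive search. Enumerate the maps $\Omega_{1/3}\to X(0)$ obtained by composing a rational polynomial map, in the coordinate $x/|x|^2$, with the retraction. They are $C^1$-dense. We require that $\iota$ be an embedding into $Z$, and that $\iota(\Int\Omega_3)$ contain $\Gamma$, small descending discs at the points of index $2$, and homotopies below the prescribed levels for the relations of the table. These homotopies are searched for at the same time.

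All these requirements are open conditions on maps of compact sets. When they hold, a finite approximate computation confirms them. By Proposition \ref{ball}, the search ends. The polynomial $P$ of Lemma \ref{germ} is found in the same way, since the conditions on it are also open.
\end{proof}

\section{Undecidability for the four-ball}\label{secundec}

\subsection{Exponential equations}

A \emph{system} is a finite list of equations, in integer unknowns $z_1,\dots,z_d$, of the forms
\[z_i=1,\qquad z_i+z_j=z_l,\qquad 2^{z_i}z_j=z_l .\]
The next lemma is a form of a result of B\"uchi and Senger \cite{BS}; see \cite{GLZ} for its use in Baumslag--Solitar groups. We include a short proof.

\begin{lemma}\label{hilbert}
No algorithm decides whether a system has a solution.
\end{lemma}

\begin{proof}
An integer $z$ is non-negative exactly when $2^z\cdot1$ is an integer. With auxiliary unknowns, systems can therefore express linear equations, linear inequalities, and multiplication by $2^\nu-1$ for $\nu\geq0$. By the unsolvability of Hilbert's tenth problem \cite{Mat}, it suffices to express $w=xy$ for $x,y\geq0$.

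Put $\nu=x+y+1$ and $M=2^\nu-1$, so that $xy<M$. We claim that $w=xy$ if and only if $0\leq w<M$ and there are integers $\mu\geq0$, $u$ and $v$ with
\[Mu=2^\mu-1,\qquad Mv=(2^\mu-1)y,\qquad u\equiv x,\quad v\equiv w\pmod M .\]
These conditions give $v=uy$, hence $w\equiv xy\pmod M$, and so $w=xy$. Conversely, take $\mu=\nu x$, $u=\sum_{0\leq i<x}2^{\nu i}$ and $v=uy$.
\end{proof}

\subsection{Balanced presentations}

As in \cite{Br} and \cite{Li}, we start from the Baumslag--Gersten group
\[G_0=\langle x,y,u\mid yxy^{-1}x^{-2},\ uxu^{-1}y^{-1}\rangle .\]
It is an HNN extension of $\langle x,y\rangle\cong\ZZ[\frac12]\rtimes\ZZ$. So it is torsion-free, and $y^ax^by^{-a}=x^c$ holds exactly when $2^ab=c$. Also $x\notin\langle u\rangle$, since $x\neq1$ and its exponent sum in $u$ is zero.

Let $L=G_0*\langle s\rangle$. For a tuple $w=(w_1,\dots,w_r)$ of elements of $G_0$, set
\[p(w)=x\Bigl(\prod_{i=1}^r s^iw_is^{-i}\Bigr)x^{-1},\qquad
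q(w)=x\Bigl(\prod_{i=1}^r s^{r+i}w_is^{-r-i}\Bigr)x^{-1}.\]

\begin{lemma}\label{free}
If some $w_i\neq1$, then $u$, $s$, $p(w)$ and $q(w)$ freely generate a free subgroup of $L$.
\end{lemma}

\begin{proof}
The subgroups $s^iG_0s^{-i}$, for $i\geq1$, generate their free product $J$. The elements $x^{-1}p(w)x$ and $x^{-1}q(w)x$ have infinite order and lie in complementary free factors of $J$. So they generate a free group of rank two. The elements $u$ and $s$ do so as well.

The normal form in $L$ of a non-trivial element of $J$ begins and ends with a non-zero power of $s$. Since $x\notin\langle u\rangle$, the normal form of a non-trivial element of $x^{-1}\langle u,s\rangle x$ begins and ends with a non-trivial element of $G_0$. Hence these two subgroups generate their free product. Conjugating by $x$ gives the lemma.
\end{proof}

\begin{proposition}\label{pres}
From a system one can compute a balanced presentation with exponents $\cP$ such that, for every $z\in\ZZ^d$:
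\begin{itemize}
\item $G(z)$ is perfect;
\item if $z$ is a solution, then $\cP(z)$ is AC-trivial;
\item if $z$ is not a solution, then $G(z)\neq1$.
\end{itemize}
\end{proposition}

\begin{proof}
The generators are $t_1=x$, then $y,u,s$, their copies $x',y',u',s'$, and $v_1,\dots,v_d$. With the three forms of equations we associate the words
\[v_ix^{-1},\qquad v_iv_jv_l^{-1},\qquad(uv_iu^{-1})\,v_j\,(uv_iu^{-1})^{-1}v_l^{-1}.\]
Let $w$ be the resulting tuple. When $v_l=x^{z_l}$ for all $l$, each of these words is trivial in $G_0$ exactly when $z$ satisfies the corresponding equation.

Let $p'$ and $q'$ be the words $p$ and $q$ of the one-term tuple $(x)$, written in the primed letters. The relators of $\cP$ are the two relators of $G_0$, their primed copies, the $d$ words $v_l^{-1}\delta_l$, and
\[u'^{-1}p(w),\qquad s'^{-1}q(w),\qquad u^{-1}p',\qquad s^{-1}q' .\]
There are $8+d$ generators and $8+d$ relators. In the abelianization of $G(z)$, the elements $x,y,x',y',v_l$ vanish. Then so do $p(w),q(w),p',q'$, and hence all the generators.

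Suppose that $z$ is not a solution. Eliminate the $v_l$. By Lemma \ref{free}, the group $G(z)$ is an amalgamated product of two copies of $L$ over a free group of rank four. It is non-trivial.

Suppose that $z$ is a solution. Andrews--Curtis moves can replace a relator by any word equal to it modulo the other relators. The words $p(w)$ and $q(w)$ are consequences of the relators of $G_0$ and of the $v_l^{-1}x^{z_l}$. So the first two displayed relators can be replaced by $u'$ and $s'$. Modulo $u'$, the two primed relators of $G_0$ reduce to $x'$ and $y'$. The last two displayed relators then reduce to $u$ and $s$. Finally the relators of $G_0$ reduce to $x$ and $y$, and the remaining ones to the $v_l$.
\end{proof}

\subsection{The extension problem}

\begin{theorem}\label{undec}
No algorithm decides whether a polynomial Morse germ along $\Sp^3$ extends to $\DD^4$ without critical points. This remains true for germs which are known to have an acyclic filling.
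\end{theorem}

\begin{proof}
Given a system, compute the presentation $\cP$ of Proposition \ref{pres}, and then the germ $\tilde f$ of Theorem \ref{groups}. This germ always has an acyclic filling.

If the system has a solution $z$, then $\cP(z)$ is AC-trivial, and $\tilde f$ extends non-critically to $\DD^4$. If it has none, all the groups $G(z)$ are non-trivial. Then no filling of $\tilde f$ is simply connected, so $\DD^4$ is not a filling.

An algorithm for the extension problem would therefore contradict Lemma \ref{hilbert}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. J. Andrews and M. L. Curtis. Free groups and handlebodies. \emph{Proc. Amer. Math. Soc.} 16 (1965), 192--195.

\bibitem{A} V. I. Arnol'd. \emph{Arnold's Problems}. Springer and PHASIS, 2004.

\bibitem{Bar} S. A. Barannikov. The framed Morse complex and its invariants. \emph{Adv. Soviet Math.} 21 (1994), 93--115.

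\bibitem{BL} S. Blank and F. Laudenbach. Extension \`a une vari\'et\'e de dimension 2 d'un germe de fonction donn\'e au voisinage du bord. \emph{C. R. Acad. Sci. Paris} 270 (1970).

\bibitem{Br} M. R. Bridson. The complexity of balanced presentations and the Andrews--Curtis conjecture. arXiv:1504.04187.

\bibitem{BS} J. R. B\"uchi and S. Senger. Definability in the existential theory of concatenation and undecidable extensions of this theory. \emph{Z. Math. Logik Grundlag. Math.} 34 (1988), 337--342.

\bibitem{Bud} R. Budney. JSJ-decompositions of knot and link complements in $S^3$. \emph{Enseign. Math.} 52 (2006), 319--359.

\bibitem{Cerf} J. Cerf. \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}. Lecture Notes in Math. 53, Springer, 1968.

\bibitem{Cur} C. Curley. Non-singular extensions of Morse functions. \emph{Topology} 16 (1977), 89--97.

\bibitem{GLZ} M. Ganardi, M. Lohrey and G. Zetzsche. Knapsack and the power word problem in solvable Baumslag--Solitar groups. arXiv:2002.03837.

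\bibitem{GL} C. McA. Gordon and J. Luecke. Knots are determined by their complements. \emph{J. Amer. Math. Soc.} 2 (1989), 371--415.

\bibitem{Iw} K. Iwakura. Gluing $\partial$-Morin maps on manifolds with boundary and its applications. arXiv:2609.14403.

\bibitem{LP} F. Laudenbach and V. Po\'enaru. A note on 4-dimensional handlebodies. \emph{Bull. Soc. Math. France} 100 (1972), 337--344.

\bibitem{Li} B. Lishak. Balanced finite presentations of the trivial group. \emph{J. Topol. Anal.} 9 (2017).

\bibitem{Mar} A. A. Markov. The insolubility of the problem of homeomorphy. \emph{Dokl. Akad. Nauk SSSR} 121 (1958), 218--220.

\bibitem{Mat} Yu. V. Matiyasevich. Enumerable sets are Diophantine. \emph{Dokl. Akad. Nauk SSSR} 191 (1970), 279--282.

\bibitem{Pal} R. S. Palais. Extending diffeomorphisms. \emph{Proc. Amer. Math. Soc.} 11 (1960), 274--277.

\bibitem{P1} P. E. Pushkar'. On functions whose all critical points are contained in a ball. \emph{Funct. Anal. Appl.} 36 (2002), 321--323.

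\bibitem{P2} P. E. Pushkar'. Morse theory on manifolds with boundary I. arXiv:1912.06437.

\bibitem{Sei} V. Seigneur. Extending functions from a neighborhood of the sphere to the ball. arXiv:1805.06840.

\bibitem{Su} D. W. Sumners. Invertible knot cobordisms. \emph{Comment. Math. Helv.} 46 (1971), 240--256.

\bibitem{Ze} E. C. Zeeman. Twisting spun knots. \emph{Trans. Amer. Math. Soc.} 115 (1965), 471--495.

\bibitem{U} \emph{Undecidability in two-relator presentations and four-manifolds}. Preprint, arXiv:2612.23192.

\end{thebibliography}
\end{document}
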